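\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\title{Isogenies between Jacobians of modular\\ and Shimura curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{teo}{Theorem}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
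\newcommand{\cM}{\mathcal M}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when two Shimura curves over a totally real field have isogenous Jacobians, provided that the field has large discriminant or the level has a large prime factor. For modular curves, a prime factor $p\geq 23$ suffices, and this bound is sharp. Without such a hypothesis, there are exceptions of arbitrarily large genus.
\end{abstract}

\section{Introduction}

Let $F\subset\R$ be a totally real number field, with ring of integers $\cO$ and ring of finite adeles $\A$. Let $B$ be a quaternion algebra over $F$ that splits at the given real place and at no other real place, and put $G=B^\times$. A \emph{level group} is an open subgroup $K$ of $G(\A)$ that contains $F^\times$ and is compact modulo $\A^\times$. Let $X_K$ be the smooth projective curve over $F$ given by the canonical model of
$$G(F)\backslash(\C-\R)\times G(\A)/K\,,$$
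and let $J_K$ be its Jacobian. The curve may have several geometric components, all of the same genus and hyperbolic area. These curves include the modular curves $X_H$, where $K=\Q^\times H$ with $H\subset\GL_2(\widehat\Z)$, the Shimura curves $X_0^D(N)$, and their Atkin--Lehner quotients. We say that a prime number $p$ \emph{divides the level} of $K$ unless $B$ splits above $p$ and $K$ contains a conjugate of $\SL_2(\cO\otimes\Z_p)$.

Two level groups $K$ and $K'$, attached to algebras $B$ and $B'$ over $F$, will be called \emph{equivalent} if $B\simeq B'$ and $\dim\sigma^K=\dim\sigma^{K'}$ for every irreducible admissible representation $\sigma$ of $G(\A)$. This is the adelic form of the condition of Gassmann and Sunada. It implies that $J_K$ and $J_{K'}$ are isogenous over $F$ and that the two curves have the same Laplace eigenvalues.

Isogenies that come from relations between permutation characters were studied by Chen \cite{Chen} and by de Smit and Edixhoven \cite{dSE}. There are also isogenies for inequivalent groups, such as the one found by Baran in level $13$ \cite{Baran}. Ad\v zaga, P\u adurariu and Saia \cite{APS}, using \cite{PPV}, classified the isogenies among the Atkin--Lehner quotients of $X_0^D(N)$ with $N$ squarefree, and proposed the same problem for other levels and congruence subgroups. Earlier, Rajan \cite{Rajan} had asked whether the arithmetic and the spectrum of a congruence quotient determine each other (see also \cite{PR}). Here we treat all level groups over all totally real fields.

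\begin{teo}\label{teo1}
There is an absolute constant $C$ with the following property. Let $K$ and $K'$ be level groups over the same field $F$ such that $J_K$ and $J_{K'}$ are isogenous over $F$.
\begin{itemize}
\item[\rm(i)] If the discriminant of $F$ exceeds $C$, or if a prime $p>C$ divides the level of $K$, then $K$ and $K'$ are equivalent.
\item[\rm(ii)] If the components of $X_K$ have genus greater than $C$, then $B\simeq B'$, and $X_K$ and $X_{K'}$ have the same total area.
\end{itemize}
\end{teo}

So, in case (i), the local zeta functions of $X_K$ at the primes of $F$ determine its spectrum, which is one direction of Rajan's question. For modular curves, equivalence has an elementary description, and more can be said.

\begin{teo}\label{teo2}
\begin{itemize}
\item[\rm(i)] Let $H$ and $H'$ be open subgroups of $\GL_2(\widehat\Z)$ containing $-1$. Assume that a prime $p\geq23$ divides the level of $H\cap\SL_2(\widehat\Z)$. Then $J_H$ and $J_{H'}$ are isogenous over $\Q$ if, and only if, for every $N$ the characteristic polynomial modulo $N$ has the same distribution on $H$ and on $H'$. This is false for $p=19$.
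\item[\rm(ii)] There is an absolute constant $C'$ with the following property. Let $\Gamma$ and $\Gamma'$ be congruence subgroups of $\SL_2(\Z)$ containing $-1$, and assume that a prime $p>C'$ divides the level of $\Gamma$. Then the Jacobians of $X_\Gamma$ and $X_{\Gamma'}$ are isogenous over $\C$ if, and only if, for every $N$ the trace modulo $N$ has the same distribution on $\Gamma$ and on $\Gamma'$.
\end{itemize}
\end{teo}

Large genus alone does not force equivalence: Proposition \ref{siete} gives an infinite family of exceptions, of level $2\cdot7^k$. We do not compute $C$ and $C'$, and we do not list all the exceptions.

\section{General facts}

Throughout, $v$ is a finite place of $F$, with residue field $k_v$ of order $q_v$. We put $F_p=F\otimes\Q_p$ and $\cO_p=\cO\otimes\Z_p$. The symbols $\tr$ and $\det$ also denote reduced trace and norm, and a superscript $1$ indicates the kernel of $\det$.

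Let $\pi=\otimes_v\pi_v$ be an irreducible admissible representation of $\GL_2(\A)$ with all $\pi_v$ of infinite dimension. We write $m_K(\pi)$ for the dimension of the $K$-invariants in its Jacquet--Langlands transfer to $G(\A)$, and put $m_K(\pi)=0$ if there is no transfer. Let $\cA$ be the set of those $\pi$ that come from Hilbert newforms of parallel weight $2$. One has (cf. \cite{Carayol})
$$H^1(X_K\otimes\overline F,\overline\Q_\ell)=\bigoplus_{\pi\in\cA}\rho_\pi^{\,m_K(\pi)}\,,$$
where the Galois representations $\rho_\pi$ are irreducible and pairwise nonisomorphic. By Faltings' theorem,
\begin{equation}\label{faltings}
J_K\stackrel{F}{\sim}J_{K'}\iff m_K(\pi)=m_{K'}(\pi)\text{ for all }\pi\in\cA\,.
\end{equation}

\begin{rem}\label{ribet}
Let $F=\Q$. The following facts are due to Shimura and Ribet (cf. \cite{Ribet80}). If $\pi$ has no CM, then $\rho_\pi$ stays irreducible on every open subgroup, and it is isomorphic there to $\rho_{\pi'}$ only if $\pi'$ is a twist of $\pi$. The abelian variety of a newform is geometrically isotypic, so its simple factors are isogenous to their Galois conjugates. Hence, for $\Gamma=H\cap\SL_2(\Z)$, the variety $J_H$ is isogenous over $\overline\Q$ to the $r$-th power of the Jacobian of $X_\Gamma$, where $r=[\widehat\Z^\times:\det H]$.
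\end{rem}

Let $\Gamma$ be a Fuchsian group of genus $g$. Let $\gamma_1,\dots,\gamma_r$ generate the stabilizers of its elliptic points and cusps, and let $e_j\leq\infty$ be their orders. Its area is $2\pi a$, where $a=2g-2+\sum(1-1/e_j)\geq1/42$. For a complex representation $V$ of $\Gamma$ with finite image, the parabolic cohomology has dimension
\begin{equation}\label{CW}
h(\Gamma,V)=(2g-2)\dim V+\sum_{j=1}^r(\dim V-\dim V^{\gamma_j})+2\dim V^\Gamma\,.
\end{equation}
For $\SL_2(\Z)$ we use the matrices $\gamma_2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $\gamma_3=\left(\begin{smallmatrix}0&-1\\1&-1\end{smallmatrix}\right)$ and $\gamma_\infty=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\vskip0.2cm
Next, we group the representations $\pi$ into families. From now on, the central character $\omega$ of $\pi$ is trivial on $F^\times$, and so it has finite order. We put $\pi$ and $\pi'$ in the same \emph{block} $c$ if they have the same central character and, at each $v$, one of the following holds:
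\begin{itemize}
\item $\pi_v\simeq\pi'_v$ is special or supercuspidal ($c$ is \emph{discrete} at $v$);
\item $\pi_v$ and $\pi'_v$ are principal series, and their pairs of inducing characters have the same restriction $\{\chi_1,\chi_2\}$ to $\cO_v^\times$ ($c$ is \emph{principal} at $v$).
\end{itemize}
If $\chi_1=\chi_2$, we call $c$ \emph{spherical} at $v$. Let $R$ be the set of places where $c$ is discrete. When $[F:\Q]$ is even, we discard the blocks with $R=\emptyset$, on which every $m_K$ vanishes. Let $n(c)$ be the number of elements of $\cA$ in $c$. The block is \emph{empty} if $n(c)=0$.

Let $R^*$ be $R$, or $R$ with one place $w$ removed, so that $|R^*|\equiv[F:\Q]-1\pmod2$. Let $B^*$ be the algebra, as in the introduction, whose set of finite ramified places is $R^*$. For each $v$ we choose a subgroup $\cK_v$ of $(B_v^*)^\times$ and an irreducible representation $V_v$ of $\cK_v$ with central character $\omega_v$, as follows.
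\begin{itemize}
\item[(a)] If $v\in R^*$, then $\cK_v=(B^*_v)^\times$ and $V_v$ is the transfer of $\pi_v$.
\item[(b)] If $c$ is principal at $v$, then $\cK_v=F_v^\times\GL_2(\cO_v)$, the stabilizer of a vertex of the Bruhat--Tits tree. In the spherical case, $V_v$ extends $\chi_1\circ\det$. Otherwise, it is induced from the character $\chi_1\otimes\chi_2$ of the matrices that are upper triangular modulo the conductor of $\chi_1/\chi_2$.
\item[(c)] If $\pi_w$ is supercuspidal, then $\cK_w$ is the stabilizer of a vertex or an edge, and $\pi_w$ is compactly induced from $V_w$.
\item[(d)] If $\pi_w=\St\otimes\chi$, then $\cK_w$ is the stabilizer of an edge and $V_w$ is the orientation character times $\chi\circ\det$. In this case we also need the stabilizer $\cK_w^\circ$ of a vertex, with $V_w^\circ=\chi\circ\det$.
\end{itemize}
Taking products, we obtain a level group $\cK$ with a representation $V$ of finite image and, in case (d), a second pair $(\cK^\circ,V^\circ)$. By \cite{Casselman} and \cite{BuH}, the multiplicity of $V$ in the transfer of any $\pi'$ to $B^*$, minus that of $V^\circ$ in case (d), is $1$ if $\pi'\in c$ and is $0$ otherwise. Therefore,
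\begin{equation}\label{count}
2n(c)=\sum_\Gamma h(\Gamma,V)-\sum_{\Gamma^\circ}h(\Gamma^\circ,V^\circ)\,,
\end{equation}
where $\Gamma$ and $\Gamma^\circ$ run over the Fuchsian groups of the components of $X_\cK$ and $X_{\cK^\circ}$. The second sum only appears in case (d). The \emph{size} of $c$ is $s(c)=a\dim V$, where $2\pi a$ is the area of one component of $X_\cK$.

\begin{rem}\label{cota}
Let $v$ be odd, let $\cK_v$ be a vertex stabilizer, and let $c$ be nonspherical at $v$. Then $V_v$ is a twist of a cuspidal representation of $\GL_2(k_v)$, or it is induced from a subgroup whose image in $\PGL_2(k_v)$ lies in a Borel or a nonsplit Cartan subgroup (cf. \cite{BuH}). It follows that $\dim V_v\geq q_v-1$ and that
$$|\tr V_v(\gamma)|\leq\frac{2\dim V_v}{q_v-1}$$
for every $\gamma$ with nontrivial image in $\PGL_2(k_v)$. The inequality is strict in the induced cases.
\end{rem}

Finally, we attach measures to a pair of level groups $K$ and $K'$. Take a finite set $S$ of finite places such that the ring of $S$-integers is principal, both algebras split outside $S$, and both groups contain $\prod_{v\notin S}\GL_2(\cO_v)$. Then
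$$K=F^\times\cdot\Big(K_S\times\prod_{v\notin S}\GL_2(\cO_v)\Big)\,,\qquad K_S=K\cap G(F_S)\,.$$
The group $Z=F_S^\times\cap K\cap K'$ has finite index in $F_S^\times$, and $K_S/Z$ is compact. Let $Z$ act on $F_S\times F_S^\times$ by $z(t,d)=(zt,z^2d)$. We define $\mu_K$ as the image of the Haar probability measure of $K_S/Z$ under
$$(\tr,\det)\colon K_S/Z\longrightarrow(F_S\times F_S^\times)/Z\,,$$
and we set $\delta=\mu_K-\mu_{K'}$. For a block $c$ unramified outside $S$ with $\omega(Z)=1$, let $\nu_c$ be the image of $\overline{\tr V(k)}\,dk$, where $dk$ is the Haar probability measure of $\cK_S/Z$. In case (d), we subtract the corresponding measure for $V^\circ$.

\begin{lema}\label{inversion}
The number $m_K(\pi)$ only depends on the block $c$ of $\pi$, and
$$\mu_K=\sum_c m_K(c)\,\nu_c\,.$$
The groups $K$ and $K'$ are equivalent if, and only if, $\delta=0$.
\end{lema}
\noindent{\bf Proof.} We only need to consider $\pi$ unramified outside $S$ with $\omega(Z)=1$. The character $\Theta_\pi$ of $\otimes_{v\in S}\pi_v$ is a locally integrable class function, so we may view it as a function of $(\tr,\det)$. The character of a principal series vanishes on regular elliptic elements. Together with the character identity of \cite{JL}, this gives
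$$m_K(\pi)=e\int\Theta_\pi\,d\mu_K\,,\qquad e=(-1)^{[F:\Q]-1}\,.$$
On elements whose eigenvalues have the same absolute value, the character of a principal series only depends on $\omega_v$ and $\{\chi_1,\chi_2\}$. This proves the first claim. Only finitely many blocks have $m_K(c)\neq0$.

In the same way, $e\int\Theta_\pi\,d\nu_c$ is $1$ if $\pi\in c$ and $0$ otherwise. Let $\cM$ be the space of images of the measures $f(g)\,dg$, with $f$ locally constant of compact support on $\GL_2(F_S)/Z$. By the transfer of orbital integrals \cite{Rogawski}, $\cM$ contains $\mu_K$ and the $\nu_c$. If $f$ has trace zero on all tempered representations, then its regular orbital integrals vanish (Theorem 0 of \cite{Kazhdan}). So an element of $\cM$ is determined by its integrals against the $\Theta_\pi$, and the formula follows.

By the formula, equivalent groups have $\delta=0$. Conversely, let $\delta=0$. The algebra $B$ splits at $v\in S$ exactly when the polynomials that split at $v$ have positive $\mu_K$-measure, so $B\simeq B'$. Let $\sigma$ be an irreducible admissible representation of $G(\A)$. If it is unramified outside $S$ and trivial on $F^\times Z$, then $\dim\sigma^K=\int\Theta_\sigma\,d\mu_K=\dim\sigma^{K'}$. Otherwise, both dimensions are zero. \hfill$\Box$

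\vskip0.2cm
By (\ref{faltings}), when $J_K$ and $J_{K'}$ are isogenous over $F$, the measure $\delta$ is a combination of the $\nu_c$ with $c$ empty. For Atkin--Lehner signs in squarefree level, this link with the vanishing of spaces of newforms is the one used in \cite{APS}. Note also that, for $H,H'\subset\GL_2(\widehat\Z)$, the equality $\delta=0$ is the condition on characteristic polynomials in Theorem \ref{teo2}.

\section{Exceptional isogenies of level $2\cdot7^k$}

Let $C_k$ be a nonsplit Cartan subgroup of $\GL_2(\Z/7^k\Z)$, and let $U_k$ be its preimage in $\GL_2(\widehat\Z)$. Let $\eta$ be a character of order $4$ of $C_1\simeq\F_{49}^\times$, and let $\varepsilon$ be the sign character of $\GL_2(\F_2)\simeq S_3$. Both are trivial on scalars. The character $\eta^2$ is the Legendre symbol $\kappa$ of the determinant modulo $7$, and $\eta$ has order $2$ on the group $\mu_8$ of elements of norm $1$. Put
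$$H_k=\{g\in U_k\colon\varepsilon(g)=\eta(g)^2=1\}\,,\qquad H'_k=\{g\in U_k\colon\varepsilon(g)=\eta(g)\}\,.$$
Let $\Gamma_k$ and $\Gamma'_k$ be their intersections with $\SL_2(\Z)$. The corresponding curves $X_k$ and $X'_k$ are defined over $\Q(\sqrt{-7})$.

\begin{prop}\label{siete}
For every $k\geq1$, the varieties $J_{H_k}$ and $J_{H'_k}$ are isogenous over $\Q$, but $H_k$ and $H'_k$ are not equivalent. The curves $X_k$ and $X'_k$ have genus $1+7^{2k-1}-3\cdot7^{k-1}$, isogenous Jacobians and different length spectra. For $k$ large, they are not isomorphic over $\C$.
\end{prop}
\noindent{\bf Proof.} The permutation characters of $H_k$ and $H'_k$ differ by $\varepsilon\otimes\phi$, where
$$\phi=\Ind_{C_k}^{\GL_2(\Z/7^k\Z)}(1+\eta^2-\eta-\eta^{-1})\,.$$
The function being induced vanishes on the elements that are scalar modulo $7$. So $\phi(g)=0$ unless $g$ has an eigenvalue $\alpha\in\F_{49}-\F_7$ modulo $7$. Such a $g$ lies in a unique Cartan subgroup and fixes exactly two cosets of $C_k$. Hence, $\phi$ does not depend on $k$, and
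$$\phi=2\vartheta-(\St-1)(1+\kappa)\,.$$
Here $\vartheta$ is the cuspidal character of $\GL_2(\F_7)$ of degree $6$ with $\vartheta(g)=-\eta(\alpha)-\eta(\alpha)^{-1}$. The dimensions of the fixed spaces are
$$
\begin{array}{c|cccc|}
V&\dim V&\gamma_2&\gamma_3&\gamma_\infty\\\hline\hline
\varepsilon&1&0&1&0\\
\varepsilon\otimes\St&7&4&3&0\\
\varepsilon\otimes\vartheta&6&4&2&0\\\hline
\end{array}
$$
By (\ref{CW}), $h(\SL_2(\Z),V)=0$ in the three cases. Thus, no constituent of $\varepsilon\otimes\phi$ occurs in any $\pi\in\cA$, and the isogenies follow from (\ref{faltings}) and Remark \ref{ribet}.

A matrix of odd trace has $\varepsilon=1$. So, if an element of $H'_k$ has odd trace and determinant $1$ modulo $7$, its eigenvalues modulo $7$ lie in $\mu_4$, and its trace is $0$ or $\pm2$ modulo $7$. On the other hand, the generators of $\mu_8$ have trace $\pm3$, and $\Gamma_k$ contains elements of trace $3$ modulo $14$. Therefore, the groups are inequivalent and the length spectra differ.

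Neither $\Gamma_k$ nor $\Gamma'_k$ has elliptic points, because elements of order $3$ are split modulo $7$, and elements of order $4$ in $U_k\cap\SL_2(\Z)$ have $\varepsilon=-1$ and $\eta=1$. Both groups have index $12\cdot7^{2k-1}$, and all their cusps have width $2\cdot7^k$. This gives the genus $g$.

Suppose that $u\colon X_k\to X'_k$ is an isomorphism. We adapt the argument used for automorphisms in \cite{KM}, \cite{BH} and \cite{Gonzalez}. The $\pi$ that occur in the two Jacobians have trivial central character and conductor dividing $4\cdot7^{2k}$. Those with CM come from four imaginary quadratic fields, in none of which $7$ splits. Their Hecke characters have conductor dividing $4\cdot7^k$ and prescribed restriction to the ideles of $\Q$, so there are $O(7^k)$ of them. Their multiplicities are bounded, since a character of a nonsplit torus occurs at most once in $\pi_7$ (cf. \cite{Waldspurger}). Hence, for $k$ large, the CM parts of the Jacobians have dimension less than $(g-1)/2$.

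If two of the remaining $\pi$ are twists of each other, the twisting character is quadratic and unramified outside $14$. By Remark \ref{ribet}, all homomorphisms between the non-CM parts are defined over $L=\Q(i,\sqrt2,\sqrt7)$. For $\sigma\in\Gal(\overline\Q/L)$, the quotient of $X_k$ by the automorphism $u^{-1}u^\sigma$ then has genus greater than $(g+1)/2$. By the Riemann--Hurwitz formula, $u=u^\sigma$.

The prime $113$ splits completely in $L$. By the Eichler--Shimura congruence, $u$ commutes with $T=T_{113}$ on the Jacobians. So, for any points $P$ and $Q$, the effective divisors $uT(P)+Tu(Q)$ and $Tu(P)+uT(Q)$ are linearly equivalent. Their degree is $228$, which is less than the gonality for $k\geq3$ (cf. \cite{Abramovich}), so they are equal. Taking $T(Q)$ disjoint from $T(P)$, we get $uT(P)=Tu(P)$. The cusps are the only points with finite orbit under $T$, so $u$ preserves them. Since there are no elliptic points, $\Gamma_k$ and $\Gamma'_k$ are conjugate in $\SL_2(\R)$. This contradicts the computation of their traces. \hfill$\Box$

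\section{Preliminary lemmas}

The first lemma is of a standard kind, and we include a proof for completeness.

\begin{lema}\label{caracteres}
Let $\cK$ be an open subgroup of $G(F_v)$ that contains $F_v^\times$ and is compact modulo $F_v^\times$. Let $V$ run over its irreducible smooth representations with finite image. If $\gamma\in\cK$ is not central, then $\tr V(\gamma)/\dim V\to0$ as $\dim V\to\infty$. The $V$ of bounded dimension are trivial on a fixed open subgroup of $\cK^1$.
\end{lema}
\noindent{\bf Proof.} Since $G^1$ is almost simple, the morphism
$$G^m\to G^1\,,\qquad(k_1,\dots,k_m)\mapsto k_1\gamma k_1^{-1}\cdots k_m\gamma k_m^{-1}\,\gamma^{-m}$$
is dominant for some $m$. It is then a submersion outside a null set, so it sends the Haar measure of $(\cK/F_v^\times)^m$ to a measure with a density $f\in L^1(\cK^1)$. By Schur's lemma, the operator $V(f)$ has norm $|\tr V(\gamma)/\dim V|^m$. We can approximate $f$ by a function invariant under an open subgroup $N$ of $\cK^1$ that is normal in $\cK$. This function acts as zero on $V$ unless $V$ is trivial on $N$, in which case $(\dim V)^2\leq[\cK:F_v^\times N]$. This proves the first claim.

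If $\dim V$ is bounded, then by Jordan's theorem an open subgroup of $\cK^1$ of bounded index has abelian image. There are finitely many such subgroups, and their commutator subgroups are open. \hfill$\Box$

\vskip0.2cm
For a fixed field and for inertial types, the next lemma is due to Weinstein \cite{Weinstein}. We also need to separate the Atkin--Lehner signs and to let the field vary.

\begin{lema}\label{novacio}
There is an absolute constant $s_0$ such that $n(c)\geq s(c)/7$ whenever $s(c)>s_0$. Blocks of bounded size exist over only finitely many fields, and they are spherical at all places of sufficiently large norm.
\end{lema}
\noindent{\bf Proof.} There are finitely many conjugacy classes of arithmetic Fuchsian groups of bounded area \cite{Borel}. So a bound on $a$ leaves finitely many pairs $(F,B^*)$. It also bounds $q_w$ when $\cK_w$ is an edge stabilizer, since then $a\geq(q_w+1)/84$. A bound on $s(c)$ bounds both $a$ and $\dim V$, and the second claim follows from Remark \ref{cota}.

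Consider a sequence of pairs $(\Gamma,V)$ taken from either sum in (\ref{count}), with $a\dim V\to\infty$. We claim that
\begin{equation}\label{asintotica}
h(\Gamma,V)\sim a\dim V\,.
\end{equation}
After passing to a subsequence, there are two cases.

Assume that $a\to\infty$. By Theorem B of \cite{FR}, one has $2g-2\sim a$ along any sequence of congruence arithmetic Fuchsian groups whose areas tend to infinity. Then $r\leq2(a-2g+2)=o(a)$, and (\ref{CW}) gives the claim.

Otherwise, we may assume that $F$, $B^*$, the level group and $\Gamma$ are fixed, and that $\dim V\to\infty$. Either $\dim V_v\to\infty$ for a fixed $v$, or $\dim V_v>1$ at places with $q_v\to\infty$. By Lemma \ref{caracteres} or Remark \ref{cota}, $\tr V(\gamma)/\dim V\to0$ for each $\gamma\neq1$ in $\Gamma$. So $\dim V^\gamma/\dim V\to1/e$ if $\gamma$ has finite order $e$. If $\gamma$ has infinite order, the limit is $0$, because $\dim V^\gamma\leq M^{-2}\sum_{1\leq i,j\leq M}\tr V(\gamma^{i-j})$ for all $M$. Again, (\ref{CW}) gives the claim.

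Now let $s(c)\to\infty$. Outside case (d), the formulas (\ref{count}) and (\ref{asintotica}) give $2n(c)\geq(1-o(1))s(c)$. In case (d), let $2\pi A$ and $2\pi A^\circ$ be the total areas of $X_\cK$ and $X_{\cK^\circ}$, and let $2\pi a^\circ$ be the area of a component of the latter. One has $A=(q_w+1)A^\circ/2$ and $a\leq(q_w+1)a^\circ$. If $a^\circ\dim V\to\infty$, then
$$2n(c)\sim(A-A^\circ)\dim V\geq s(c)/3\,.$$
If $a^\circ\dim V$ is bounded, then $q_w\to\infty$. Every Fuchsian group satisfies $2g+r\leq2a+4\leq170a$. So the second sum in (\ref{count}) is at most $170A^\circ\dim V=o(A\dim V)$, and $2n(c)\sim A\dim V\geq s(c)$. \hfill$\Box$

\begin{lema}\label{omitidos}
Let $p\geq23$ be unramified in $F$ and divide the level of $K$. Let $K_p$ be the projection of $K$ to $G(F_p)$. For every $d\in\cO_p^\times$, there is a class modulo $p$ of elements $t\in\cO_p$ such that no element of $F_p^\times K_p$ has trace $t$ and determinant $d$.
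\end{lema}
\noindent{\bf Proof.} If $B$ is ramified at some $v\mid p$, take $t^2-4d$ to be a nonzero square modulo $v$. If the projection of $K$ at some $v\mid p$ stabilizes an edge, take it to be a nonsquare. Otherwise, after conjugation, $K$ has an image $\overline K$ in $\prod_{v\mid p}\PGL_2(k_v)$.

First, we show that $\overline K$ does not contain $Q=\prod_{v\mid p}\PSL_2(k_v)$. If it did, the compact group $K^1$ would map onto $Q$. Let $N=K^1\cap\SL_2(\cO_p)$. The quotient $K^1/N$ embeds in a product of compact subgroups of the groups $G^1(F_{v'})$ with $v'\nmid p$. By Dickson's classification, none of these has a subquotient $\PSL_2(k_v)$ with $v\mid p$. So $N$ maps onto $Q$. By Theorem 2.1 of \cite{Ribet75}, the only closed subgroup of $\SL_2(\cO_p)$ with this property is the whole group. This is impossible, since $p$ divides the level.

Assume that some projection of $\overline K$ does not contain $\PSL_2(k_v)$. If it lies in a Borel subgroup or in the normalizer of a Cartan subgroup, take $t\not\equiv0\pmod v$ with $t^2-4d$ of the quadratic character that does not occur in the Borel or the Cartan subgroup. If not, it is $A_4$, $S_4$, $A_5$ or a subfield group. Then $\tr^2/\det$ takes at most $\max(6,\sqrt{q_v})$ values on it, while $t^2/d$ takes $(q_v+1)/2$ values.

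In the remaining case, the commutator subgroup of $\overline K$ is a proper subdirect product of the simple groups $\PSL_2(k_v)$. Its projection to some pair of factors $v,v'$ is thus the graph of an isomorphism. This isomorphism extends to $\PGL_2$, and the projection of $\overline K$ lies in the graph of the extension. Take $t\equiv0\pmod v$ and $t\not\equiv0\pmod{v'}$. \hfill$\Box$

\vskip0.2cm
We may assume that $S$ contains the places above $p$, and we lift our measures to $Z$-invariant measures on $F_S\times F_S^\times$. Write its points as $(t,d,y)$, where $(t,d)\in F_p\times F_p^\times$ and $y$ collects the other coordinates. When all the valuations of $d$ are even, the elements of $F_p^\times\GL_2(\cO_p)$ of determinant $d$ form a coset of $\SL_2(\cO_p)$. Let $\lambda_d$ be the distribution of the trace on this coset.

\begin{lema}\label{positividad}
Let $p$ and $K$ be as in Lemma \ref{omitidos}. If $\delta$ is a combination of measures $\nu_c$ with $c$ spherical at all places above $p$, then $\delta=0$.
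\end{lema}
\noindent{\bf Proof.} Each of these $\nu_c$ is the image of a measure invariant under $\SL_2(\cO_p)$. So there is a real measure $\alpha$ such that
$$d\delta(t,d,y)=d\lambda_d(t)\,d\alpha(d,y)\,.$$
Let $M_d$ be the set of $t$ such that $(t,d)$ does not come from $F_p^\times K_p$. By Lemma \ref{omitidos}, $\lambda_d(M_d)>0$. On the set where $t\in M_d$, we have $\mu_K=0$ and, thus, $\delta=-\mu_{K'}\leq0$. It follows that $\alpha\leq0$, and so $\delta\leq0$ everywhere. Modulo $Z$, the measure $\delta$ is a difference of two probability measures. Hence, $\delta=0$. \hfill$\Box$

\begin{lema}\label{noabierto}
Let $P$ be the set of places above finitely many primes, and let $L$ be a compact subgroup of $G(F_P)/F_P^\times$ that is not open. Let $T(L)$ be the set of $t\in F_P$ such that $t^2$ is a value of $\tr^2/\det$ on $L$. Then there is a place $v\in P$ such that, for $t\in T(L)$ outside a null set, $t_v^2-4$ lies in a single square class.
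\end{lema}
\noindent{\bf Proof.} Some open subgroup of $L$ is the product of its pro-$p$ parts. So, for some $p$, the projection $L_p$ of $L$ to $G(F_p)/F_p^\times$ is not open. We view this last group as an algebraic group over $\Q_p$. If $L_p$ were Zariski dense, its Lie algebra would be an ideal with nonzero projection to every simple factor, and $L_p$ would be open. So the Zariski closure of $L_p$ is a proper subgroup of a product of copies of $\PGL_2$ over $\overline\Q_p$.

If it maps onto every factor, then two of the factors are linked by an inner automorphism. In this case, the values of $\tr^2/\det$ lie in a proper $\Q_p$-subspace of $F_p$, and $T(L)$ is null. Otherwise, the projection of $L$ at some $v\mid p$ is finite, or lies in a Borel subgroup, or normalizes a torus, the last two being defined over $F_v$. Apart from finitely many values of $t_v$, this determines the square class of $t_v^2-4$. \hfill$\Box$

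\section{Proof of Theorem \ref{teo1}}

We know that $\delta$ is a combination of the $\nu_c$ with $c$ empty. By Lemma \ref{novacio}, there is a constant $C_0\geq23$ such that empty blocks only exist over fields of discriminant at most $C_0$, and are spherical above every prime $p>C_0$. If the discriminant of $F$ exceeds $C_0$, then $\delta=0$. If not, every prime $p>C_0$ is unramified in $F$, and Lemma \ref{positividad} gives $\delta=0$ when $p$ divides the level of $K$. By Lemma \ref{inversion}, this proves part (i).

\vskip0.2cm
We turn to part (ii). A measure in $\cM$ has a density, which is locally constant on the regular set, where $t_v^2\neq4d_v$ for all $v$. We use the Shalika germ expansion (cf. \cite{Shalika}, \cite{Rogawski}) in the following form. Let $f$ be locally constant of compact support on $G^1(F_v)$. For $t$ close to $2$, the image of $f(g)\,dg$ under the trace has density
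\begin{equation}\label{germen}
\beta(f)+b\,f(1)\,\xi_v(t)\,|t^2-4|_v^{1/2}\,.
\end{equation}
Here $\beta(f)$ is a constant, and $b\neq0$ only depends on the group and its Haar measure. The function $\xi_v$ is the same for both forms of the group. It only depends on the square class of $t^2-4$, and it vanishes only for the trivial class.

Let us say that a measure \emph{vanishes at the identity} if its density is zero at all regular points $(t,1)$ with $t\in F_S$ close to $2$. The density of $\mu_K$ at such a point is positive exactly when $t_v^2-4$ is a nonsquare at every $v$ ramified in $B$. In particular, $\mu_K$ does not vanish at the identity. If $\delta$ does, then $B\simeq B'$. Moreover, comparing the coefficients of $\prod_{v\in S}\xi_v(t_v)|t_v^2-4|_v^{1/2}$ shows that $K_S/Z$ and $K'_S/Z$ have the same volume. Then $K\cap K'$ has the same index in $K$ and in $K'$, and the two curves have the same area.

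So it is enough to exclude a sequence of pairs $(K_n,K'_n)$ with isogenous Jacobians such that the genus of the components of $X_{K_n}$ tends to infinity and no $\delta_n$ vanishes at the identity. By part (i), we may assume that $F$, $B$ and $B'$ are fixed, and that no prime greater than $C_0$ divides either level. Let $P$ be the set of places above the primes up to $C_0$. We take $S\supset P$; the set $S$ may depend on $n$.

Let $L_n$ be the image of $K_n$ in $G(F_P)/F_P^\times$, and define $L'_n$ in the same way. After conjugating and passing to a subsequence, these groups lie in fixed compact groups and converge, in the Hausdorff topology, to closed subgroups $L$ and $L'$.

Suppose that $L$ is open. Then its Frattini subgroup is open, and $L_n=L$ for $n$ large. Since $K_n$ contains a conjugate of $\SL_2(\cO_v)$ for every $v\notin P$, taking commutators shows that it also contains a fixed open subgroup of $G^1(F_P)$. This bounds the area of the components of $X_{K_n}$, which is absurd. So $L$ is not open.

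If $L'$ is not open, let $\psi_n$ be the density of $\delta_n$ and put $T=T(L)\cup T(L')$. If $L'$ is open, let $\psi_n$ be the density of $\mu_{K_n}=\delta_n+\mu_{K'_n}$ and put $T=T(L)$. Write the points as $(t,d,y)$ with $(t,d)\in F_P\times F_P^\times$. We claim that all the functions
$$t\mapsto\psi_n(t,1,y)$$
lie in one finite-dimensional space $W$, spanned by images of locally constant functions as in (\ref{germen}). For $\delta_n$, this follows from Lemma \ref{caracteres}, because empty blocks have bounded size. For $\mu_{K'_n}$ with $L'$ open, it holds because $K'_n$ then contains a fixed open subgroup of ${G'}^1(F_P)$.

Let $t\notin T$ be regular. By the convergence of $L_n$ and $L'_n$, for $n$ large we have $\psi_n(t,1,y)=0$ for all $y$. Since $W$ has finite dimension, this holds for all regular $t\notin T$ at once when $n$ is large. Every $F_v^\times$ has at least three nontrivial square classes. By Lemma \ref{noabierto}, we can choose a nontrivial class $\eta_v$ for each $v\in P$ such that $T$ meets
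$$\Omega=\{t\in F_P\colon t_v^2-4\in\eta_v\text{ for all }v\in P\}$$
in a null set. Being locally constant, $\psi_n(t,1,y)$ vanishes on $\Omega$.

By (\ref{germen}), on a fixed neighborhood of $2$, every element of $W$ is a combination of the functions $\prod_{v\in I}\xi_v(t_v)|t_v^2-4|_v^{1/2}$ with $I\subset P$. These functions are linearly independent on the part of $\Omega$ in this neighborhood. So $\psi_n(t,1,y)=0$ for all regular $t$ close to $2$ and all $y$. Thus, $\delta_n$ or $\mu_{K_n}$ vanishes at the identity, a contradiction. The theorem follows, with some $C\geq C_0$. \hfill$\Box$

\section{Proof of Theorem \ref{teo2}}

We begin with part (i). The condition is sufficient by Lemma \ref{inversion} and (\ref{faltings}). For $p=19$, consider $X_0(19)$ and its triple cover inside $X_1(19)$. Both curves have genus $1$, so their Jacobians are isogenous. For the second group, but not for the first, every characteristic polynomial modulo $19$ has a root that is a cube.

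For the converse, we only need the restriction of $\pi$ to $\GL_2(\widehat\Z)$, and we replace blocks by inertial types $\tau=\otimes_q\tau_q$ with $\tau(-1)=1$ (cf. \cite{Henniart}). At a principal place, $\tau_q$ is the restriction of $V_q$ to $\GL_2(\Z_q)$. At a special place, we take a twist of the virtual representation $\St-1$ of $\GL_2(\F_q)$. At a supercuspidal place, $\tau_q$ is the restriction of $V_q$ or, for an edge, the representation induced from its restriction to the Iwahori subgroup. Then $\tau$ has multiplicity $1$ in the $\pi$ of that type and $0$ in the others. So Lemmas \ref{inversion} and \ref{positividad} hold for types, with the same proofs. The bound of Remark \ref{cota} holds too, and equality requires $\tau_q$ to be a twist of $\St-1$ or of a cuspidal representation of $\GL_2(\F_q)$.

We look for the empty types that are not spherical at $p$. Put $D=\dim\tau$. Let $D_\infty$ and $D_0$ be the virtual dimensions of the invariants under $\gamma_\infty$ and $\SL_2(\Z)$; both are products of local factors. By (\ref{CW}),
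\begin{equation}\label{tipos}
2n(\tau)=\frac D6-\frac12\tr\tau(\gamma_2)-\frac23\operatorname{Re}\tr\tau(\gamma_3)-D_\infty+2D_0\,.
\end{equation}

If $\tau$ is principal everywhere, then it is induced from a representation of $\Gamma_0(p)$. Since $X_0(p)$ has genus at least $2$ for $p\geq23$, Shapiro's lemma and (\ref{CW}) give $n(\tau)>0$.

Otherwise, $D_\infty=0$. Indeed, the local factor is $1-1$ at a special place, and it is $0$ at a supercuspidal place because the Jacquet module vanishes. Moreover, $D_0=0$ unless $\tau$ is a twist of the type of the newforms on $\Gamma_0(M)$ for a squarefree multiple $M$ of $p$. In that case, $D_0=(-1)^j$, where $j$ is the number of prime factors of $M$. For $j$ odd, $n(\tau)+1$ is the class number of the definite quaternion algebra of discriminant $M$, which is at least $\varphi(M)/12>1$. So we may assume that $D_0\geq0$.

For $q\neq p$ and $\gamma\in\{\gamma_2,\gamma_3\}$, one has $|\tr\tau_q(\gamma)|\leq\dim\tau_q$, with one exception: for $q=2$, the representation $\St-1$ has dimension $1$ and trace $-2$ at $\gamma_3$. Hence, (\ref{tipos}) gives
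$$2n(\tau)\geq D\Big(\frac16-\frac1{p-1}-\frac8{3(p-1)}\Big)=D\,\frac{p-23}{6(p-1)}\,.$$
For $p>23$, all empty types are therefore spherical at $p$, and Lemma \ref{positividad} gives $\delta=0$.

Let $p=23$. An empty type that is not spherical at $23$ must give equality in every estimate. So $D_0=0$, and $\tau_2$ is a twist of $\St-1$. For $q\neq2,23$, the type $\tau_q$ is a true representation in which $\gamma_2$ and $\gamma_3$ act as scalars, so it is a character of the determinant. Up to twist, $\tau_{23}$ is attached to a character $\theta$ of $\F_{23^2}^\times$, and it has trace $-\theta(x)-\theta(x^{23})$ on the matrices with an eigenvalue $x\notin\F_{23}$. Equality forces $\theta$ to be trivial on $\mu_{12}$, and $D_0=0$ forces it to be nontrivial on $\mu_{24}$. After another twist, $\theta$ has order $4$ and is trivial on $\F_{23}^\times$.

Let $\vartheta(t,d)$ be the mean of the corresponding cuspidal character over the matrices in $\GL_2(\Z_{23})$ of trace $t$ and determinant $d$, extended invariantly under scalars. It is real, it vanishes when $d$ is not a square, and $\int\vartheta\,d\lambda_d=0$. We have shown that
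$$d\delta=d\lambda_d(t)\,\big(d\alpha(d,y)+\vartheta(t,d)\,d\beta(d,y)\big)$$
for real measures $\alpha$ and $\beta$, with $\beta$ supported where $d$ is a square.

By the proof of Lemma \ref{omitidos}, the image of $H$ modulo $23$ does not contain $\SL_2(\F_{23})$. We claim that, for $d$ a square, $M_d$ contains a nonempty open set where $\vartheta=-b_1$ and another where $\vartheta=b_2$, with constants $b_1>0$ and $b_2\geq0$. We may take $d=1$. If the image normalizes a nonsplit Cartan subgroup, use the $t$ for which $t^2-4$ has valuation $1$, where $\vartheta=-1$, and the units $t$ for which $t^2-4$ is the square of a unit, where $\vartheta=0$. In all other cases, use the polynomials whose roots modulo $23$ have order $12$, where $\vartheta=-2$, and order $24$, where $\vartheta=2$.

Thus, $\alpha-b_1\beta\leq0$ and $\alpha+b_2\beta\leq0$. By Lemma \ref{omitidos}, this also holds where $d$ is not a square. It follows that $\alpha\leq0$. The total mass of $\delta$ is zero, so $\alpha=0$ and $\beta\geq0$. If $23$ divides the level of $H'$, then $\beta\leq0$ by symmetry, and $\delta=0$. If it does not, then $d\mu_{H'}=d\lambda_d\,d\alpha'$ for some measure $\alpha'$. The vanishing of $\mu_H=\mu_{H'}+\delta$ on the sets $M_d$ then gives $\alpha'-b_1\beta=\alpha'+b_2\beta=0$. So $\alpha'=0$, which is absurd. This proves part (i).

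\vskip0.2cm
For part (ii), let $N$ be a multiple of $4$ and of both levels. Put $\Z_N=\prod_{q\mid N}\Z_q$, let $\overline\Gamma$ be the closure of $\Gamma$ in $\SL_2(\Z_N)$, and set
$$H=(1+N\Z_N)\,\overline\Gamma\times\prod_{q\nmid N}\GL_2(\Z_q)\,.$$
Define $H'$ in the same way. Squaring is injective on $1+N\Z_N$. So $H\cap\SL_2(\Z)=\Gamma$, and the condition on traces in the statement amounts to $\delta=0$. Since $\det H=\det H'$, Remark \ref{ribet} shows that the Jacobians of $X_\Gamma$ and $X_{\Gamma'}$ are isogenous if, and only if, $J_H$ and $J_{H'}$ are isogenous over $\overline\Q$. In particular, the condition is sufficient.

Conversely, assume that there is an isogeny, and let $\pi\in\cA$ have no CM. By Remark \ref{ribet},
$$\sum_\chi m_H(\pi\otimes\chi)=\sum_\chi m_{H'}(\pi\otimes\chi)\,,$$
where $\chi$ runs over the Dirichlet characters. On both sides, a term vanishes unless $\pi\otimes\chi$ is unramified outside $N$ and trivial on $1+N\Z_N$. In that case, it equals the dimension of the invariants of $\overline\Gamma$, or of $\overline\Gamma'$, in $\otimes_{q\mid N}\pi_q$, which does not depend on $\chi$. Hence, $m_H(\pi)=m_{H'}(\pi)$, and $\delta$ only involves blocks in which every element of $\cA$ has CM.

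It remains to bound the size of these blocks. Let $M$ be the product of the primes at which $c$ is not spherical, and let $j$ be their number. If $\pi\in c$ has CM by a field $E$, then every prime ramified in $E$ divides $M$. So there are at most $2^{j+1}$ such fields, each of class number $O(M^{2/3})$. For each of them, $c$ leaves at most $2^j$ possibilities for the restriction of the Hecke character to the unit ideles. Hence, $c$ contains $O(4^jM^{2/3})$ elements of $\cA$ with CM. On the other hand, the area formula and Remark \ref{cota} give
$$s(c)\geq\frac16\prod_{q\mid M}\frac{q-1}2\geq\frac{M}{6\cdot4^j}\,.$$
Since $4^j=O(M^\epsilon)$ for every $\epsilon>0$, the number of elements with CM is $O(s(c)^{3/4})$. By Lemma \ref{novacio}, the blocks involved in $\delta$ have bounded size, so they are spherical at all primes beyond an absolute constant $C'\geq23$. Lemma \ref{positividad} now gives $\delta=0$. \hfill$\Box$

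\end{document}
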